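\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite,url}

\newcommand{\V}{\mathcal{V}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}_N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rank}{\mathbf{rank}}
\DeclareMathOperator{\Null}{\mathbf{null}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\'Eminence Grise Coalitions: A Short Proof via Limit Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a network of individuals who average their opinions according to an arbitrary time-varying chain of matrices. A subgroup is an \textit{\'eminence grise coalition} (EGC) if its members can bring about agreement on any prescribed value by choosing only their own initial opinions. Bolouki, Malham\'e, Siami, and Motee proved that, in continuous time, the size of the smallest EGC equals the rank of the chain, and also the number of vertices of an associated limiting polytope. We give a short, self-contained proof. The three numbers are read off a subsequential limit of the state transition matrix, and the main step, linear independence of the vertices, uses one convergent subsequence and the definition of a vertex. Upper and lower bounds on the rank and the description of full-rank chains follow quickly. The argument extends to discrete time, where it also repairs a step of the original proof.
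\end{abstract}

\section{Introduction}

This paper is about steering a distributed averaging algorithm to consensus through the initial opinions of a few individuals. The weights of the algorithm are given in advance and form the \textit{underlying chain} of the network. Since the time-invariant model of \cite{DeGroot}, much work has gone into finding chains under which opinions converge from every initial condition; see, e.g., \cite{Chatterjee,Touri,BM}. Bolouki, Malham\'e, Siami, and Motee \cite{BMSM} asked instead how many individuals must cooperate to force any desired consensus when no such property is assumed. Their main result, for continuous time, is
\begin{equation}
\label{main}
\text{size of the smallest EGC} \;=\; \Rank(A) \;=\; c,
\end{equation}
where $c$ is the number of vertices of the polytope to which the convex hull of the rows of the state transition matrix shrinks \cite[Theorems 1 and 2, Corollary 1]{BMSM}. The first equality is linear algebra. The second contains the difficulty, which is that the vertices are linearly independent. The proof of this in \cite[Lemma 7]{BMSM} projects each vertex on the hull of the others, encloses it between two hyperplanes, tunes two tolerances, transports vertices between initial times, and ends with a diagonal dominance estimate.

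The ingredients have a longer history. Subsequential limits of products of stochastic matrices go back to Kolmogorov \cite{Kolmo} and Blackwell \cite{Blackwell}, and Pullman \cite{Pullman} studied limits of rows of backward products together with their convex combinations. The closest result is Borovikov's theorem \cite{Borovikov} that a decreasing sequence of simplices in $\mathbb{R}^d$ intersects in a simplex. It is not cited in \cite{BMSM}, but it implies the independence of the vertices in continuous time. Lawrence \cite{Lawrence} obtains it from a general characterization, in terms of affine retracts, of intersections of affine copies of a convex body. Our comparison with these two works rests on the account in the introduction of \cite{Lawrence}, not on a line-by-line reading of their proofs. We use neither result.

In contrast to the above approaches, our proof has no tolerances or separating hyperplanes and constructs no retraction. We write the vertices as averages of the rows of the state transition matrix, and let the weights and the rows converge \textit{together}. In the limit, different vertices are averages over disjoint sets of individuals, so the weight vectors are independent. An approximate form of this disjointness already drives the proof in \cite{BMSM}. The observation that a vertex can be an average only of copies of itself is the familiar maximum principle, also used to describe idempotent stochastic matrices (cf.\ \cite{Doob}). Our contribution is the short argument in which the disjointness is exact. It does not need the shrinking polytopes to be simplices, so it also covers singular discrete time chains.

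The paper proceeds as follows. Section \ref{setup} sets up the problem and proves the first equality in (\ref{main}). Section \ref{geometry} proves the second, which completes the proof of the main result, and gives an upper bound on the rank. Sections \ref{lower} and \ref{full} reprove the lower bound and the characterization of full-rank chains from \cite{BMSM}. Section \ref{discrete} treats discrete time, and Section \ref{conclusion} concludes. The results of \cite{BMSM} on special classes of chains and on jets are not revisited.

\section{Notions and Terminology}
\label{setup}

Let $\V=\{1,\ldots,N\}$ be the set of individuals. Their opinions obey
\begin{equation}
\label{mc}
\dot x(t)=A(t)x(t), \quad t\geq t_0\geq 0,
\end{equation}
where $A(t)$, $t\geq0$, has zero row sums and non-negative off-diagonal entries. The entries are measurable and locally integrable, the latter being implicit in \cite{BMSM}, where the state transition matrix $\Phi(t,\tau)$ is given by its Peano--Baker series.

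Write $\Delta$ for the set of row vectors in $\mathbb{R}^N$ with non-negative entries adding up to 1, and $\one$ for the column vector of ones. A matrix, square or not, is \textit{stochastic} if its rows lie in $\Delta$. For an $N\times N$ matrix $M$, we denote by $M_j$ its $j$th row and by $M^j$ its $j$th column. Thus $\Delta M=\{\pi M \,|\, \pi\in\Delta\}$ is the convex hull of its rows.

The proof of (\ref{main}) uses only three standard properties of $\Phi$, valid for $t\geq s\geq\tau\geq0$:
\begin{itemize}
\item[] (P1) $\Phi(t,\tau)$ is stochastic;
\item[] (P2) $\Phi(t,\tau)=\Phi(t,s)\Phi(s,\tau)$;
\item[] (P3) $\Phi(t,\tau)$ is invertible.
\end{itemize}
Properties (P2) and (P3) hold for every linear system \cite{Brockett}. For (P1), the row sums are 1 because $A(t)\one=0$. Moreover, adding $\max_i|a_{ii}(t)|\,I$ to $A(t)$ multiplies $\Phi$ by a positive scalar and makes its Peano--Baker series non-negative term by term.

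\subsection{\'Eminence Grise Coalition}

\begin{definition}[\cite{BMSM}]
A set $\s\subset\V$ is an \textit{EGC} if, whatever the target $x^*\in\mathbb{R}$ and the values $x_j(t_0)$, $j\notin\s$, the values $x_j(t_0)$, $j\in\s$, can be chosen so that $x(t)\to x^*\one$ as $t\to\infty$.
\end{definition}

\subsection{Rank of a Chain}

\begin{definition}[\cite{BMSM}]
The \textit{null space} of the chain at time $\tau$ is
\begin{equation}
\Null_\tau(A)\triangleq\Big\{z\in\mathbb{R}^N \,\Big|\, \lim_{t\to\infty}\Phi(t,\tau)z=0\Big\}.
\end{equation}
We write $r_\tau\triangleq N-\dim\Null_\tau(A)$.
\end{definition}

For $s\geq\tau$, (P2) shows that $\Null_\tau(A)$ is the inverse image of $\Null_s(A)$ under $\Phi(s,\tau)$. By (P3), $r_\tau$ therefore does not depend on $\tau$. Its value is the \textit{rank} of the chain, $\Rank(A)$.

\begin{definition}
A \textit{limit matrix} at $\tau$ is a matrix $P=\lim_{n\to\infty}\Phi(t_n,\tau)$, for some sequence $t_n\to\infty$.
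\end{definition}

Limit matrices exist because the stochastic matrices form a compact set. There may be many, and any one of them will serve.

\begin{lemma}
\label{kernel}
If $P$ is a limit matrix at $\tau$, then $\Null_\tau(A)=\ker P$. In particular, $r_\tau=\rank P$.
\end{lemma}

\begin{IEEEproof}
By (P1) and (P2), $\|\Phi(t,\tau)z\|_\infty$ is non-increasing in $t$. Its limit is therefore its limit along $t_n$, which is $\|Pz\|_\infty$.
\end{IEEEproof}

\begin{theorem}
\label{egc}
Let $P$ be a limit matrix at $t_0$. A set $\s$ is an EGC if and only if the columns $P^j$, $j\in\s$, span the column space of $P$. Hence the smallest EGC has size $r_{t_0}=\Rank(A)$.
\end{theorem}

\begin{IEEEproof}
Put $z=x(t_0)-x^*\one$, so that $x(t)-x^*\one=\Phi(t,t_0)z$. By Lemma \ref{kernel}, $x(t)\to x^*\one$ if and only if
\begin{equation}
\sum_{j\in\s}z_jP^j=-\sum_{j\notin\s}z_jP^j.
\end{equation}
The coefficients on the right are arbitrary, and the coalition chooses those on the left. It can always succeed exactly when its columns span the others. The least number of columns that do so is $\rank P=r_{t_0}$.
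\end{IEEEproof}

\section{The Rank and the Limiting Polytope}
\label{geometry}

Following \cite{BMSM}, but working with rows instead of transposed columns, define
\begin{equation}
C_{t,\tau}\triangleq\Delta\Phi(t,\tau), \qquad C_\tau\triangleq\bigcap_{t\geq\tau}C_{t,\tau}.
\end{equation}
The sets $C_{t,\tau}$ are compact and convex. By (P1) and (P2) they decrease with $t$, so $C_\tau$ is their limit.

\begin{lemma}
\label{hull}
If $P$ is a limit matrix at $\tau$, then $C_\tau=\Delta P$.
\end{lemma}

\begin{IEEEproof}
Let $\Phi(t_n,\tau)\to P$. For fixed $t$, the rows of $\Phi(t_n,\tau)$ lie in $C_{t,\tau}$ once $t_n\geq t$, and hence so do the rows of $P$. This gives $\Delta P\subset C_\tau$. Conversely, any $u\in C_\tau$ can be written as $\pi_n\Phi(t_n,\tau)$ with $\pi_n\in\Delta$. Then $\pi_nP\to u$, so $u$ lies in the closed set $\Delta P$.
\end{IEEEproof}

Thus $C_\tau$ is a polytope. Let $c_\tau$ be its number of vertices, and let $V$ be the $c_\tau\times N$ matrix whose rows $V_k$ are these vertices. The rows of $V$ and of $P$ have the same convex hull, hence the same linear span, so
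\begin{equation}
\label{span}
\rank V=\rank P=r_\tau.
\end{equation}
Since every vertex lies in $C_{t,\tau}$, there are stochastic $c_\tau\times N$ matrices $W(t)$ such that
\begin{equation}
\label{weights}
V=W(t)\Phi(t,\tau), \quad \forall t\geq\tau.
\end{equation}
The following lemma is the main step.

\begin{lemma}
\label{disjoint}
For any stochastic matrices $W(t)$ satisfying (\ref{weights}), some subsequential limit $W$ of $W(t)$, as $t\to\infty$, has linearly independent rows.
\end{lemma}

\begin{IEEEproof}
By compactness, the pair $\big(W(t),\Phi(t,\tau)\big)$ converges to a pair $(W,P)$ of stochastic matrices along some sequence $t_n\to\infty$. Then $V=WP$, that is,
\begin{equation}
V_k=\sum_{j\in\V}W_{kj}P_j, \quad 1\leq k\leq c_\tau.
\end{equation}
This expresses the vertex $V_k$ as a convex combination of points $P_j$, which lie in $C_\tau$ by Lemma \ref{hull}. Hence $W_{kj}>0$ forces $P_j=V_k$. As the vertices are distinct, the rows of $W$ have disjoint supports. They are also non-zero, so they are linearly independent.
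\end{IEEEproof}

\begin{theorem}
\label{vertices}
For every $\tau\geq0$, the vertices of $C_\tau$ are linearly independent, and $c_\tau=\Rank(A)$.
\end{theorem}

\begin{IEEEproof}
Suppose that $\alpha V=0$ for a row vector $\alpha$. By (\ref{weights}) and (P3), $\alpha W(t)=0$ for all $t\geq\tau$. Hence $\alpha W=0$ for the limit $W$ of Lemma \ref{disjoint}, and so $\alpha=0$. Now (\ref{span}) gives $c_\tau=\rank V=\Rank(A)$.
\end{IEEEproof}

Theorems \ref{egc} and \ref{vertices} together establish (\ref{main}).

\begin{corollary}
The number $c_\tau$ does not depend on $\tau$, and it equals the size of the smallest EGC of the network (\ref{mc}).
\end{corollary}

\begin{remark}
The argument reproves Borovikov's theorem. Given a decreasing sequence of simplices in $\mathbb{R}^d$, discard finitely many so that all have the same number $N$ of vertices. Let the rows of $M(n)$ be the vertices of the $n$th simplex, in barycentric coordinates with respect to the first. Then $\Phi(n,m)=M(n)M(m)^{-1}$, $n\geq m$, satisfies (P1)--(P3), and the proof of Theorem \ref{vertices} shows that the intersection is a simplex.
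\end{remark}

Individuals $i$ and $j$ belong to the same \textit{ergodicity class} if the difference between rows $i$ and $j$ of $\Phi(t,\tau)$ tends to zero as $t\to\infty$, for every $\tau$. The upper bound of \cite[Corollary 2]{BMSM} is now immediate.

\begin{corollary}
\label{upper}
$\Rank(A)$ is at most the number of ergodicity classes.
\end{corollary}

\begin{IEEEproof}
Members of one class have equal rows in any limit matrix. Apply Lemma \ref{kernel}.
\end{IEEEproof}

\section{A Lower Bound on the Rank}
\label{lower}

Limit matrices also give a direct proof of \cite[Theorem 3]{BMSM}, with no need to perturb the chain.

\begin{definition}
The \textit{unbounded interactions graph} $\h_1$ has node set $\V$ and an edge from $j$ to $i\neq j$ whenever $\int_0^\infty a_{ij}(t)\,dt=\infty$. An \textit{s-root} of $\h_1$ is a set of nodes from which all other nodes can be reached.
\end{definition}

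\begin{theorem}
$\Rank(A)$ is at least the size of the smallest s-root of $\h_1$.
\end{theorem}

\begin{IEEEproof}
Let $K_1,\ldots,K_d$ be the strongly connected components of $\h_1$ that no edge enters from outside, and pick $i_k\in K_k$. These $d$ nodes form an s-root, so it suffices to show that $\Rank(A)\geq d$.

Each function $f_k(s)\triangleq\sum_{i\in K_k,\,j\notin K_k}a_{ij}(s)$ is integrable on $[0,\infty)$. Choose $\tau$ with $\int_\tau^\infty f_k<1/2$ for all $k$. If $u_k$ is the indicator vector of $\V\backslash K_k$, then $A(s)u_k\leq f_k(s)\one$ entrywise. Therefore, by (P1),
\begin{equation}
\Phi(t,\tau)u_k=u_k+\int_\tau^t\Phi(t,s)A(s)u_k\,ds\;\leq\;u_k+\Big(\int_\tau^\infty f_k\Big)\one.
\end{equation}
So, in a limit matrix $P$ at $\tau$, row $i_k$ has total weight less than $1/2$ outside $K_k$. The $d\times d$ matrix $G_{kl}\triangleq\sum_{j\in K_l}P_{i_kj}$ is then strictly diagonally dominant, hence invertible. It is obtained from $P$ by selecting rows and adding columns, so $\rank P\geq d$.
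\end{IEEEproof}

\section{Full-Rank Chains}
\label{full}

The next result is \cite[Theorem 5]{BMSM}, which was derived there from a convergence theorem for chains in Class $\mathcal{P}^*$. Here it is a determinant computation.

\begin{theorem}
$\Rank(A)=N$ if and only if $\int_0^\infty\|A(t)\|\,dt<\infty$.
\end{theorem}

\begin{IEEEproof}
Liouville's formula states that $\det\Phi(t,0)=\exp\int_0^t\tr A(s)\,ds$. Hence every limit matrix $P$ at $0$ satisfies
\begin{equation}
\det P=\exp\Big(-\int_0^\infty\sum_{i\neq j}a_{ij}(s)\,ds\Big).
\end{equation}
This is non-zero exactly when all off-diagonal entries of $A$, and hence all entries, are integrable. Apply Lemma \ref{kernel}.
\end{IEEEproof}

\section{The Discrete Time Case}
\label{discrete}

Now let time take integer values, and consider
\begin{equation}
\label{md}
x(t+1)=A(t)x(t), \quad t\geq t_0,
\end{equation}
where the $A(t)$ are arbitrary stochastic matrices. Then $\Phi(t,\tau)=A(t-1)\cdots A(\tau)$ satisfies (P1) and (P2), but (P3) may fail. We keep the definitions of an EGC, of limit matrices, and of $r_\tau$, $C_\tau$, and $c_\tau$. Lemmas \ref{kernel}--\ref{disjoint} and relation (\ref{span}) did not use (P3), so they remain valid.

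For each $t$, fix a limit matrix $P(t)$ at $t$. By (P2),
\begin{equation}
\label{transport}
P(t)\Phi(t,\tau) \text{ is a limit matrix at } \tau, \quad \forall t\geq\tau.
\end{equation}
Lemma \ref{kernel} then gives $r_\tau\leq r_t$. Thus $r_\tau$ is eventually constant, and its final value is, as in \cite{BMSM}, the definition of $\Rank(A)$. The following theorem contains \cite[Theorems 6 and 9]{BMSM}.

\begin{theorem}
\label{disc}
The smallest EGC of the network (\ref{md}) has size $r_{t_0}$. Moreover,
\begin{equation}
\label{sandwich}
r_\tau\leq c_\tau\leq\Rank(A), \quad \forall\tau\geq0.
\end{equation}
In particular, for all sufficiently large $\tau$, the three numbers in (\ref{sandwich}) coincide and the vertices of $C_\tau$ are linearly independent.
\end{theorem}

\begin{IEEEproof}
The proof of Theorem \ref{egc} gives the first statement without change, and (\ref{span}) gives $r_\tau\leq c_\tau$. By (\ref{transport}) and Lemma \ref{hull}, $C_\tau=\Delta P(t)\Phi(t,\tau)$ for every $t\geq\tau$. We may therefore take $W(t)=U(t)P(t)$ in (\ref{weights}), with $U(t)$ a stochastic $c_\tau\times N$ matrix. Then $\rank W(t)\leq r_t\leq\Rank(A)$. This bound passes to limits, being a condition that certain minors vanish. By Lemma \ref{disjoint}, one such limit has rank $c_\tau$, which proves (\ref{sandwich}). The last statement follows from (\ref{span}), since $r_\tau=\Rank(A)$ for large $\tau$.
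\end{IEEEproof}

The proof of Corollary \ref{upper} also applies unchanged in discrete time.

\begin{remark}
In \cite[Section VIII-B]{BMSM}, the eventual equality $c_\tau=\Rank(A)$ is deduced from the assertion that $c_\tau=r_\tau$ for every $\tau$. That assertion fails in general. Take $N=4$, $A(t)=I$ for $t\geq1$, and
\begin{equation}
A(0)=\frac12\begin{bmatrix}1&0&1&0\\1&0&0&1\\0&1&1&0\\0&1&0&1\end{bmatrix}.
\end{equation}
The only limit matrix at $0$ is $A(0)$, whose rows are the corners of a square. Hence $r_0=3$, while $c_0=\Rank(A)=4$. Inequality (\ref{sandwich}) takes the place of the assertion and yields the intended conclusion.
\end{remark}

\section{Conclusion}
\label{conclusion}

We reproved the characterization of the smallest EGC in \cite{BMSM}, in continuous and in discrete time, by means of limit matrices. The kernel of a limit matrix is the null space of the chain, its spanning sets of columns are the EGC's, and the convex hull of its rows is the limiting polytope. In continuous time, and at late initial times in discrete time, the vertices of this polytope are independent because their limiting weight vectors have disjoint supports. Since a limit matrix is obtained by compactness, the proof gives no way of recognizing a smallest EGC from a finite part of the chain. Finding natural conditions under which this is possible is a direction for further work.

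\end{document}
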